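\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Exponential Bounds\\ for Learning Out of Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the prediction error of LOL (Learning Out of
Leaders), the two-step thresholding procedure of Mougeot, Picard and
Tribouley for high dimensional regression. We give a short and
self-contained proof of their exponential bounds. The set of leaders
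maximizes a penalized sum of squared correlations. A single comparison
with the set of large coefficients then controls both the signal that
is missed and the number of false leaders, and one union bound
completes the argument. The conclusions are slightly stronger than the
original ones: the coherence term disappears from the critical value,
and no relation between the number of regressors and the sample size
is required.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in a linear model with $n$ observations and $p$ regressors,
where $p$ may be far larger than $n$ and the parameter is sparse. The
best known estimators in this setting solve an $\ell_1$ optimization
problem, see \citet{Tib} and \citet{CT}. The LOL procedure of
\citet{MPT} only screens the regressors by their correlation with the
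response, regresses on the survivors (the leaders) and thresholds the
result. Its authors prove that, past a critical value, the prediction
error exceeds $\eta$ with probability at most $4e^{-\gamma n\eta^2}$.
Their Theorem~2 gives this bound on a class $V(S,M)$ adapted to the
thresholds, and their Theorem~1 gives it on $l_q$ balls.

The original proof, the only one we know of, splits the error into
eight terms, according to whether an index is a leader and whether the
true and estimated coefficients are large or small. Our purpose is to
show that this classification can be avoided. Two observations are
enough. First, the small coefficients may be moved into the error of
the model, which leaves a parameter whose entries are either zero or
well above the threshold. Second, although LOL runs no optimization,
its set of leaders solves one. Writing that this set does at least as
well as the true support gives
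$$
\mbox{missed signal}\;+\;\mbox{threshold}^2\times
\mbox{number of false leaders}\;\le\;\mbox{constant}\times
\mbox{projected error}.
$$
The first term on the left governs the loss. The second pays for the
union bound needed to control the right hand side. This yields an
oracle inequality in about a page, and both theorems follow by
bounding a bias term. No result from the literature is used, apart
from the Laplace transform of a $\chi^2$ variable.

Section~\ref{s:model} sets up the model. Section~\ref{s:procedure}
recalls LOL and credits the earlier ideas on which we rely. The
results are stated in Section~\ref{s:results} and compared with the
original ones in Section~\ref{s:remarks}. They are proved in
Section~\ref{s:proofs}, with three elementary preliminaries left to
the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and coherence}\label{s:model}
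%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{General model}

Let $p\ge2$ and $\sigma>0$. The data are a deterministic $n\times p$
matrix $\Phi$ and the vector
$$
Y=\Phi\alpha+u+\eps ,
$$
where $\alpha\in\R^p$ is unknown and
\begin{itemize}
\item $\eps$ has independent $N(0,\sigma^2)$ coordinates;
\item $u\in\R^n$ is an unobserved perturbation. It may be random and
may depend on $\eps$, and bounds on $u$ are meant almost surely;
\item the columns of $\Phi$ have unit length for the empirical norm
$\|v\|_n^2=n^{-1}\sum_{i=1}^nv_i^2$.
\end{itemize}
For $x\in\R^p$, $\|x\|_q$ is the usual $l_q$ (quasi) norm. For
$\cA\subset\{1,\ldots,p\}$, $x_\cA\in\R^p$ agrees with $x$ on $\cA$
and vanishes elsewhere, and $P_\cA$ is the orthogonal projection of
$\R^n$ onto the span of the columns indexed by $\cA$.

\subsection{Coherence}

Let $G=n^{-1}\Phi^t\Phi$, and let $\tau_n=\max_{\ell\ne m}|G_{\ell m}|$
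be the coherence. Fix $\nu\in(0,1)$ and put
$N=\lfloor\nu/\tau_n\rfloor$, with $N=\infty$ if $\tau_n=0$. Thus
$\#\cA\le N$ if and only if $\tau_n\,\#\cA\le\nu$. The following
bounds are standard.

\begin{lemma}\label{l:gram}
For any $x\in\R^p$,
\begin{align}
\|\Phi x\|_n^2&\le\|x\|_2^2+\tau_n\|x\|_1^2, \label{gram}\\
\|\Phi x\|_n^2&\ge(1-\nu)\|x\|_2^2
 &&\mbox{if $x$ has at most $N$ non zero entries},\label{lower}\\
\|\Phi x\|_n^2&\le3\|x\|_2^2
 &&\mbox{if $x$ has at most $2N$ non zero entries}.\label{upper}
\end{align}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimation procedure}\label{s:procedure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{LOL procedure}

The procedure depends on two thresholds $0\le\lambda_2\le\lambda_1$,
written $\lambda_n(2)$ and $\lambda_n(1)$ in \citet{MPT}.
\begin{itemize}
\item {\bf Step 1.} Compute $\tilde\alpha=n^{-1}\Phi^tY$. The set
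$\cB$ of leaders consists of the indices with
$|\tilde\alpha_\ell|\ge\lambda_1$. If there are more than $N$ of them,
only $N$ with the largest $|\tilde\alpha_\ell|$ are kept, ties being
broken by any fixed rule.
\item {\bf Step 2.} Let $\hat\alpha$ be the vector supported in $\cB$
such that $\Phi\hat\alpha=P_\cB Y$, which is unique by \eqref{lower}.
Return
$\hat\alpha^*_\ell=\hat\alpha_\ell\,\I\{|\hat\alpha_\ell|\ge\lambda_2\}$.
\end{itemize}

\subsection{Earlier work and inspirations}

A first version of LOL appears in \citet{KMPT}. A grouped version is
studied in \citet{MPTgroup}, where the estimation error is bounded in
expectation. Step~1 is close to the screening of \citet{FL}. For
exactly sparse vectors whose entries are large enough, \citet{BEE}
give coherence-based guarantees for thresholding followed by least
squares.

Each device in our proof has a precedent. Treating the small
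coefficients as part of the noise is the reduction to sparse signals
of \citet{NT}. Comparing the selected and true supports on their
symmetric difference, and then analysing least squares on the selected
set, is the pattern of \citet{NT} and \citet{Foucart}. Viewing a
threshold as a penalty, and letting that penalty absorb a weighted
union bound, is the method of \citet{BM}. Charging the factor $\log p$
only to the falsely selected indices is found in \citet{BC}. See also
\citet{Ndaoud} for a deterministic count of false selections in
iterative hard thresholding. Our contribution is to combine these
ideas, through inequality \eqref{key} below, so as to treat at once
the threshold $\lambda_1$, the cap $N$ and the whole range of
deviations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theoretical results}\label{s:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
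\subsection{Loss function}

As in \citet{MPT}, the loss is
$$
d(\hat\alpha^*,\alpha)=\|\Phi(\hat\alpha^*-\alpha)+u\|_n .
$$
We only use that it is at most
$\|\Phi(\hat\alpha^*-\alpha)\|_n+\|u\|_n$, so the sign in front of $u$
is immaterial. Throughout, $K=400^2/(1-\nu)$. No attempt is made to
optimize the constants.

\subsection{Performances of LOL under $l_q$ ball constraints}

For $q\in(0,1]$, let $B_q(M)=\{\alpha:\|\alpha\|_q\le M\}$. Let
$B_0(S,M)$ be the set of vectors with at most $S$ non zero entries and
$\|\alpha\|_1\le M$.

\begin{theorem}\label{t:lq}
Let $M,c,c_0>0$. Suppose that $\tau_n\le c\sqrt{\log p/n}$, that
$\|u\|_n\le c_0/\sqrt n$, and that
$$
\lambda_1=T_4\sqrt{\frac{\log p}n},\qquad
\lambda_2=T_3\sqrt{\frac{\log p}n},\qquad
T_4\ge24\sigma\vee6Mc\vee T_3,\quad T_3>0 .
$$
There are $D,\gamma>0$, depending only on $\nu,c,c_0,T_4$, such that
for all $q\in(0,1]$ and all $S<\nu/\tau_n$,
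\begin{align*}
\sup_{\alpha\in B_q(M)}\P\big(d(\hat\alpha^*,\alpha)>\eta\big)
&\le4e^{-\gamma n\eta^2}
&&\mbox{for }\ \eta^2\ge D\Big(\frac{\log p}n\Big)^{1-q/2},\\
\sup_{\alpha\in B_0(S,M)}\P\big(d(\hat\alpha^*,\alpha)>\eta\big)
&\le4e^{-\gamma n\eta^2}
&&\mbox{for }\ \eta^2\ge D\,\frac{S\log p}n .
\end{align*}
\end{theorem}

\subsection{Performances of LOL from the maxiset point of view}

The coherence is now arbitrary. Write
$|\alpha_{(1)}|\ge\cdots\ge|\alpha_{(p)}|$ for the ordered entries.
Given $0<S\le N$, $M>0$ and $c_1,c_2\ge0$, the class $V(S,M)$ of
\citet{MPT} is defined by
\begin{gather}
\|\alpha\|_1\le M,\qquad
\#\{\ell:|\alpha_\ell|\ge\lambda_2/2\}\le S,\label{V1}\\
\tau_n\Big(\sum_{\ell>N}|\alpha_{(\ell)}|\Big)^2\le c_1^2\,\frac{S\log p}n,
\qquad
\sum_{\ell=1}^p\alpha_\ell^2\,\I\{|\alpha_\ell|\le2\lambda_1\}
\le c_2^2\,\frac{S\log p}n .\label{V2}
\end{gather}

\begin{theorem}\label{t:maxi}
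Suppose that $\lambda_1\ge24\sigma\sqrt{\log p/n}\vee6M\tau_n$, that
$\lambda_2\le\lambda_1$, and that $\|u\|_n\le c_0\sqrt{S/n}$. Then
$$
\sup_{\alpha\in V(S,M)}\P\big(d(\hat\alpha^*,\alpha)>\eta\big)
\le2e^{-\gamma n\eta^2}\qquad\mbox{for }\ \eta^2\ge D\,\frac{S\log p}n,
$$
with $\gamma=1/(K\sigma^2)$ and
$D=K\{(2c_0+c_1+2c_2)^2+2\sigma^2\}$.
\end{theorem}

\begin{corollary}\label{c:moments}
Let $r\ge1$ and $S\ge1$. In each of the three cases above, the
supremum of $\E\,d(\hat\alpha^*,\alpha)^r$ over the class is at most
$D'\rho^{r/2}$, where $\rho$ is the corresponding rate,
$(\log p/n)^{1-q/2}$ or $S\log p/n$, and $D'$ depends only on
$r,D,\gamma$.
\end{corollary}

\subsection{An oracle inequality}

Both theorems come from the next one, which places no assumption on
$\alpha$ itself.

\begin{theorem}\label{t:oracle}
Suppose that $\lambda_1\ge24\sigma\sqrt{\log p/n}$ and
$\lambda_2\le\lambda_1$. Let $\beta\in\R^p$ be a deterministic vector,
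with support $\cT$, such that
\begin{equation}\label{adm}
\#\cT\le N,\qquad
|\beta_\ell|\ge2\lambda_1\ \mbox{ for all }\ell\in\cT,\qquad
\tau_n\|\beta\|_1\le\lambda_1/6 .
\end{equation}
If $\Delta$ is a constant with
$\big(\|\Phi(\alpha-\beta)\|_n+\|u\|_n\big)^2+\sigma^2\#\cT/n\le\Delta$,
then
$$
\P\big(d(\hat\alpha^*,\alpha)>\eta\big)\le
2\exp\Big(-\frac{n\eta^2}{K\sigma^2}\Big)
\qquad\mbox{for }\ \eta^2\ge K\Delta .
$$
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks and comparisons}\label{s:remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Comparison with the original statements}

We refer to the arXiv text of \citet{MPT}. Its Theorems~1 and~2 use
the constants
$$
T_1=64\sigma\vee1\vee\frac2{(1-\nu)\sigma},\qquad
T_2=6M\vee\frac{4M+3c_0}{12\sigma},
$$
where we use $24\sigma$ and $6M$, and they bound $\max_i|u_i|$ where we
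bound $\|u\|_n$. Their hypotheses therefore imply ours. Their Theorem~1
also assumes $p\le e^{c'n}$, and has the conclusion of
Theorem~\ref{t:lq}. Their Theorem~2 gives the bound
$4e^{-\gamma n\eta^2}$ in the smaller range
$\eta^2\ge D(S\log p/n\vee S\tau_n^2)$, with constants that may also
depend on $M$. Below the critical values, both assert only the trivial
bound $1$. Hence Theorems~\ref{t:lq} and~\ref{t:maxi} contain the
original theorems in full.

\subsection{Coherence condition}

The term $S\tau_n^2$ disappears because the interference between
columns is at most $\lambda_1/6$ in each coordinate, and is absorbed on
the left side of \eqref{key}. A large coherence still has a cost: it
lowers $N$ and forces a large $\lambda_1$, which makes the class
$V(S,M)$ smaller.

\subsection{Comparison with the original proof}

The original proof needs a comparison of least squares fits on nested
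sets, a separate treatment of the large coefficients ejected by the cap
$N$, and a case analysis on the number of false leaders. The last two
are replaced here by \eqref{key}, and the first by the identity
\eqref{ls}. Moreover, \citet{MPT} reach $B_q(M)$ by embedding it in
$V(S,M)$ with $S=M^q(T_3/2)^{-q}(n/\log p)^{q/2}$. This requires
$S\le N$, which may fail when $T_3$ is small. We apply
Theorem~\ref{t:oracle} directly, so this condition does not arise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{s:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Preliminaries}

Besides Lemma~\ref{l:gram}, we need one algebraic fact and one
probabilistic fact. All three are proved in the appendix.

\begin{lemma}\label{l:proj}
Let $w\in\R^n$ and $z=n^{-1}\Phi^tw$. If $\#\cA\le2N$, then
$\|z_\cA\|_2^2\le3\|P_\cA w\|_n^2$.
\end{lemma}

\begin{proposition}\label{p:noise}
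Fix $\cT\subset\{1,\ldots,p\}$ and $x\ge0$. With probability at least
$1-2e^{-x}$,
$$
\|P_{\cT\cup\cA}\,\eps\|_n^2\le\frac{4\sigma^2}n
\big(x+\#\cT+3\,\#\cA\,\log p\big)
\qquad\mbox{for all }\cA\subset\{1,\ldots,p\}.
$$
\end{proposition}

\subsection{Proof of Theorem \ref{t:oracle}}

Write $Y=\Phi\beta+w$ with $w=\Phi(\alpha-\beta)+u+\eps$, and set
$$
z=n^{-1}\Phi^tw,\qquad R=\|P_{\cT\cup\cB}\,w\|_n,\qquad
b=\|\Phi(\alpha-\beta)\|_n+\|u\|_n .
$$
Note that $\#(\cT\cup\cB)\le2N$. The first two steps hold for every
value of $w$.

\subsubsection{Study of the leaders}

Put $s_\ell=\tilde\alpha_\ell^2-\lambda_1^2$. The set $\cB$ collects
the non negative $s_\ell$, or the $N$ largest of them if there are too
many. It therefore maximizes $\sum_{\ell\in\cA}s_\ell$ over
$\#\cA\le N$. Taking $\cA=\cT$ and cancelling the common terms,
\begin{equation}\label{basic}
\sum_{\ell\in\cT\setminus\cB}s_\ell\le\sum_{\ell\in\cB\setminus\cT}s_\ell .
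\end{equation}
Now $\tilde\alpha_\ell=\beta_\ell+r_\ell+z_\ell$, where
$r_\ell=\sum_{m\ne\ell}G_{\ell m}\beta_m$ satisfies
$|r_\ell|\le\lambda_1/6$ by \eqref{adm}. For $\ell\in\cT$, we have
$\lambda_1\le|\beta_\ell|/2$ and so
$|\beta_\ell+r_\ell|\ge\frac{11}{12}|\beta_\ell|$. For $\ell\notin\cT$,
we have $\beta_\ell=0$. From
$\frac12a^2-z_\ell^2\le(a+z_\ell)^2\le2a^2+2z_\ell^2$ with
$a=\beta_\ell+r_\ell$, we get
\begin{align*}
s_\ell&\ge\big(\tfrac{121}{288}-\tfrac14\big)\beta_\ell^2-z_\ell^2
 \ \ge\ \tfrac16\beta_\ell^2-z_\ell^2&&\mbox{for }\ell\in\cT,\\
s_\ell&\le2z_\ell^2+\tfrac1{18}\lambda_1^2-\lambda_1^2
 \ \le\ 2z_\ell^2-\tfrac12\lambda_1^2&&\mbox{for }\ell\notin\cT .
\end{align*}
Inserting these bounds in \eqref{basic} and applying
Lemma~\ref{l:proj},
\begin{equation}\label{key}
\boxed{\ \tfrac16\|\beta_{\cT\setminus\cB}\|_2^2
+\tfrac12\lambda_1^2\,\#(\cB\setminus\cT)
\ \le\ 2\|z_{\cT\cup\cB}\|_2^2\ \le\ 6R^2.\ }
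\end{equation}
In particular $\|\beta_{\cT\setminus\cB}\|_2\le6R$ and
$\lambda_1^2\,\#(\cB\setminus\cT)\le12R^2$.

\subsubsection{Study of the regression and of the second threshold}

Since $\Phi\hat\alpha=P_\cB Y$ and
$\beta=\beta_\cB+\beta_{\cT\setminus\cB}$,
\begin{equation}\label{ls}
\Phi(\hat\alpha-\beta_\cB)=P_\cB\Phi\beta_{\cT\setminus\cB}+P_\cB w .
\end{equation}
By \eqref{upper} and \eqref{key}, the right side has empirical norm at
most $6\sqrt3R+R\le12R$. Then \eqref{lower} gives
$$
\|\hat\alpha-\beta\|_2\le\|\hat\alpha-\beta_\cB\|_2
+\|\beta_{\cT\setminus\cB}\|_2\le\frac{12R}{\sqrt{1-\nu}}+6R
\le\frac{18R}{\sqrt{1-\nu}} .
$$
The second threshold at most doubles the error in each coordinate.
Indeed, it acts only when $|\hat\alpha_\ell|<\lambda_2\le\lambda_1$,
and the error then becomes $|\beta_\ell|$. Either $\beta_\ell=0$, or
$|\beta_\ell|\ge2\lambda_1$ and
$|\hat\alpha_\ell-\beta_\ell|\ge|\beta_\ell|/2$. As
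$\hat\alpha^*-\beta$ is supported in $\cT\cup\cB$, \eqref{upper} yields
\begin{equation}\label{loss}
d(\hat\alpha^*,\alpha)\le\|\Phi(\hat\alpha^*-\beta)\|_n+b
\le2\sqrt3\,\|\hat\alpha-\beta\|_2+b\le\frac{63R}{\sqrt{1-\nu}}+b .
\end{equation}

\subsubsection{End of the proof}

Let $\eta^2\ge K\Delta$, and work on the event of
Proposition~\ref{p:noise} with $x=n\eta^2/(K\sigma^2)$. We have
$R\le b+\|P_{\cT\cup\cB}\,\eps\|_n$, so the choice
$\cA=\cB\setminus\cT$ gives
$$
R^2\le2b^2+\frac{8\sigma^2(x+\#\cT)}n
+\frac{24\sigma^2\log p}n\,\#(\cB\setminus\cT).
$$
By the assumption on $\lambda_1$ and by \eqref{key}, the last term is
at most $\lambda_1^2\,\#(\cB\setminus\cT)/24\le R^2/2$. Moving it to
the left,
$$
R^2\le4b^2+\frac{16\sigma^2(x+\#\cT)}n
\le16\Delta+\frac{16\eta^2}K\le\frac{32\eta^2}K .
$$
Thus $R\le6\eta/\sqrt K$, while $b\le\sqrt\Delta\le\eta/\sqrt K$. By
\eqref{loss},
$d(\hat\alpha^*,\alpha)\le379\,\eta/\sqrt{K(1-\nu)}\le\eta$ on an event
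of probability at least $1-2e^{-x}$. \hfill$\square$

\subsection{Proof of Theorem \ref{t:maxi}}

Let $\rho=S\log p/n$. Take $\cT=\{\ell:|\alpha_\ell|>2\lambda_1\}$,
$\beta=\alpha_\cT$ and $h=\alpha-\beta$. By \eqref{V1},
$\#\cT\le S\le N$ and $\tau_n\|\beta\|_1\le\tau_nM\le\lambda_1/6$, so
\eqref{adm} holds.

Apply the Cauchy--Schwarz inequality to $h$ on the indices of the
$N\wedge p$ largest entries of $\alpha$. Since $\tau_n(N\wedge p)\le1$,
$$
\sqrt{\tau_n}\,\|h\|_1\le\|h\|_2+\sqrt{\tau_n}\sum_{\ell>N}|\alpha_{(\ell)}| .
$$
Hence, by \eqref{gram} and \eqref{V2},
$\|\Phi h\|_n\le\|h\|_2+\sqrt{\tau_n}\|h\|_1\le(c_1+2c_2)\sqrt\rho$.
Because $\log p\ge1/2$, we also have $\|u\|_n\le2c_0\sqrt\rho$ and
$\#\cT/n\le2\rho$. Theorem~\ref{t:oracle} applies with
$\Delta=\{(2c_0+c_1+2c_2)^2+2\sigma^2\}\rho$. \hfill$\square$

\subsection{Proof of Theorem \ref{t:lq}}

The hypotheses give $\lambda_1\ge24\sigma\sqrt{\log p/n}\vee6M\tau_n$,
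$\sigma\le T_4$ and $M\le T_4/(6c)$. We take
$\gamma=1/\{K(T_4\vee c_0)^2\}$, which is at most $1/(K\sigma^2)$.

Let $\alpha\in B_q(M)$, so that $\|\alpha\|_1\le M$, and let
$\rho=(\log p/n)^{1-q/2}$. Take
$$
t=2\lambda_1/\nu,\qquad\cT=\{\ell:|\alpha_\ell|>t\},\qquad
\beta=\alpha_\cT,\qquad h=\alpha-\beta .
$$
Then $\tau_n\#\cT\le\tau_nM/t\le\nu/12$, so $\#\cT\le N$ and
\eqref{adm} holds. Since $|h_\ell|\le t$, $\tau_nM\le t$ and
$\sigma^2/n\le t^2$,
$$
\|h\|_2^2\le M^qt^{2-q},\qquad
\tau_n\|h\|_1^2\le\tau_nM\cdot M^qt^{1-q}\le M^qt^{2-q},\qquad
\frac{\sigma^2\#\cT}n\le t^2\,\#\cT\le M^qt^{2-q}.
$$
Moreover $M^qt^{2-q}\le L^2\rho$ with $L=T_4\max\{1/(6c),2/\nu\}$, and
$\|u\|_n^2\le c_0^2/n\le2c_0^2\rho$. By \eqref{gram},
Theorem~\ref{t:oracle} applies with $\Delta=(5L^2+4c_0^2)\rho$.

For $B_0(S,M)$, we may replace $S$ by its integer part, so that
$S\le N$. If $S\ge1$, then $B_0(S,M)\subset V(S,M)$ with $c_1=0$ and
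$c_2=2T_4$, and Theorem~\ref{t:maxi} gives the bound. If $S=0$,
Theorem~\ref{t:oracle} with $\beta=\alpha=0$ gives it for
$n\eta^2\ge Kc_0^2$, and for smaller $\eta$ it is trivial because
$4e^{-\gamma n\eta^2}\ge4/e>1$. In all cases the constant
$D=K\max\{5L^2+4c_0^2,\ (2c_0+4T_4)^2+2T_4^2\}$ is suitable.
\hfill$\square$

\subsection{Proof of Corollary \ref{c:moments}}

Integrating the tail bound gives
$\E\,d(\hat\alpha^*,\alpha)^r\le(D\rho)^{r/2}
+4\,\Gamma(1+r/2)(\gamma n)^{-r/2}$, and $1/n\le2\rho$ in each case.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Lemma \ref{l:gram}}

The difference
$\|\Phi x\|_n^2-\|x\|_2^2=\sum_{\ell\ne m}G_{\ell m}x_\ell x_m$ is at
most $\tau_n\|x\|_1^2$ in absolute value. If $x$ has $k$ non zero
entries, this is at most $k\tau_n\|x\|_2^2$. Finally $k\tau_n\le\nu$
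when $k\le N$, and $k\tau_n\le2$ when $k\le2N$. \hfill$\square$

\subsection{Proof of Lemma \ref{l:proj}}

The vector $\Phi z_\cA$ lies in the range of $P_\cA$. By \eqref{upper},
$$
\|z_\cA\|_2^2=n^{-1}(\Phi z_\cA)^tw=n^{-1}(\Phi z_\cA)^tP_\cA w
\le\sqrt3\,\|z_\cA\|_2\,\|P_\cA w\|_n .\eqno{\square}
$$

\subsection{Proof of Proposition \ref{p:noise}}

For fixed $\cA$, the variable
$U=n\|P_{\cT\cup\cA}\,\eps\|_n^2/\sigma^2$ is $\chi^2$ with
$k\le\#\cT+\#\cA$ degrees of freedom, so $\E e^{U/4}=2^{k/2}$. By
Markov's inequality, the bound fails for this $\cA$ with probability at
most
$$
2^{k/2}\,e^{-x-\#\cT}\,p^{-3\#\cA}\le e^{-x}\big(\sqrt2/p^3\big)^{\#\cA}.
$$
The sum over all $\cA$ is
$e^{-x}(1+\sqrt2/p^3)^p\le e^{-x}e^{\sqrt2/4}\le2e^{-x}$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem[Belloni and Chernozhukov(2013)]{BC}
Belloni, A. and Chernozhukov, V. (2013). Least squares after model
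selection in high-dimensional sparse models. {\it Bernoulli} {\bf 19},
521--547.

\bibitem[Ben-Haim et~al.(2010)]{BEE}
Ben-Haim, Z., Eldar, Y.~C. and Elad, M. (2010). Coherence-based
performance guarantees for estimating a sparse vector under random
noise. {\it IEEE Trans. Signal Process.} {\bf 58}, 5030--5043.

\bibitem[Birg\'e and Massart(2001)]{BM}
Birg\'e, L. and Massart, P. (2001). Gaussian model selection.
{\it J. Eur. Math. Soc.} {\bf 3}, 203--268.

\bibitem[Cand\`es and Tao(2007)]{CT}
Cand\`es, E. and Tao, T. (2007). The Dantzig selector: statistical
estimation when $p$ is much larger than $n$. {\it Ann. Statist.}
{\bf 35}, 2313--2351.

\bibitem[Fan and Lv(2008)]{FL}
Fan, J. and Lv, J. (2008). Sure independence screening for ultrahigh
dimensional feature space. {\it J. R. Statist. Soc. B} {\bf 70},
849--911.

\bibitem[Foucart(2011)]{Foucart}
Foucart, S. (2011). Hard thresholding pursuit: an algorithm for
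compressive sensing. {\it SIAM J. Numer. Anal.} {\bf 49}, 2543--2563.

\bibitem[Kerkyacharian et~al.(2009)]{KMPT}
Kerkyacharian, G., Mougeot, M., Picard, D. and Tribouley, K. (2009).
Learning out of leaders. In {\it Multiscale, Nonlinear and Adaptive
Approximation}. Springer.

\bibitem[Mougeot et~al.(2010)]{MPT}
Mougeot, M., Picard, D. and Tribouley, K. (2010). Learning out of
leaders. arXiv:1001.1919. Journal version: {\it J. R. Statist. Soc. B}
{\bf 74} (2012), 475--513.

\bibitem[Mougeot et~al.(2012)]{MPTgroup}
Mougeot, M., Picard, D. and Tribouley, K. (2012). Grouping strategies
and thresholding for high dimensional linear models. arXiv:1207.2067.

\bibitem[Ndaoud(2020)]{Ndaoud}
Ndaoud, M. (2020). Scaled minimax optimality in high-dimensional linear
regression: a non-convex algorithmic regularization approach.
arXiv:2008.12236.

\bibitem[Needell and Tropp(2009)]{NT}
Needell, D. and Tropp, J.~A. (2009). CoSaMP: iterative signal recovery
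from incomplete and inaccurate samples. {\it Appl. Comput. Harmon.
Anal.} {\bf 26}, 301--321.

\bibitem[Tibshirani(1996)]{Tib}
Tibshirani, R. (1996). Regression shrinkage and selection via the
lasso. {\it J. R. Statist. Soc. B} {\bf 58}, 267--288.

\end{thebibliography}

\end{document}
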